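# A chain rule proof of the Nest–Tsygan pairing theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

Nest and Tsygan showed that the Hochschild and periodic cyclic chains of the algebra of Hochschild cochains of $A$ can be multiplied, and that they act on the chains of $A$. We sum their operations into two one-term formulas and deduce the theorem by differentiating a single identity. The proof works over any commutative ring and accounts for all signs. It also gives an explicit associativity homotopy.

## 0. Introduction

The purpose of this note is to simplify the proof of the main theorem of [NT].

Suppose that a monoid acts on a manifold, and that both carry flows compatible with the action. By the chain rule, the two partial derivatives of the action are compatible with the flows as well. We shall see that this observation, applied to a noncommutative formal manifold, accounts for the basic operations on Hochschild chains.

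Let $A$ be a unital differential graded algebra over a commutative ring $k$, and let $\mathcal E$ be its differential graded algebra of Hochschild cochains. Write $\mathcal A$ for either $A$ or $\mathcal E$. The theorem ([NT], Theorems 2.1 and 3.1, together with the products (2.11) and (3.8) there) says that certain explicit maps

$$\bullet: C_*(\mathcal A)\otimes C_*(\mathcal E)\to C_*(\mathcal A),\qquad \bullet: CC^{per}_*(\mathcal A)\otimes CC^{per}_*(\mathcal E)\to CC^{per}_*(\mathcal A) \tag{0.1}$$

are morphisms of complexes.

The proof in [NT] expands the boundaries and matches some twenty families of terms. In [TT] and [T] the maps are extended to an $A_\infty$ structure, following [GJ1]. The proof in [T] again sorts terms, with the help of a formula for the differential of operations indexed by trees. The closest earlier attempt at a conceptual proof is Khalkhali's [Kh]. He combines the bialgebra structure on the bar construction of $\mathcal E$, Quillen's description of the cyclic complex, a Künneth map for $X$-complexes and the perturbation lemma. His formulas involve $\frac12$, and he leaves open their comparison with (0.1).

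Here we need no Künneth map and no change of complexes. We replace individual chains by the series $\langle p\rangle_x=\sum(p,x,\dots,x)$, where $p$ and $x$ have noncommuting coefficients. A cochain $D$ moves $x$ to $y=x+\sum D(x,\dots,x)$. Let $y_1$ and $y_2$ be the derivatives of $y$ when $x$ varies along $p$ and when $D$ varies along $Q$. Up to a sign convention, the cyclic pairing is

$$\langle p\rangle_x\otimes\langle Q\rangle_D\ \longmapsto\ \langle m(y_1,y_2)\rangle_y+\langle 1,y_1,y_2\rangle_y, \tag{0.2}$$

where $m$ is the multiplication. The first term alone is the Hochschild pairing. Both $b$ and $B$ act on these series as derivatives, so the theorem follows from the chain rule.

Section 1 contains the identity to be differentiated. Sections 2 and 3 treat the two maps (0.1) and complete the proof of the theorem. Section 4 is a supplement on homotopy associativity, which [NT] states for Hochschild chains without proof.

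The geometric language is borrowed. Points with nilpotent noncommutative coefficients, multiplication as an odd vector field, and cochains as deformations of the identity map are all in Kontsevich–Soibelman [KS]. So is the description of chains by cyclic one-forms, which goes back to Quillen [Q]. Lemma 1.1 and Proposition 1.2 restate the bialgebra structure of [GJ], [GV] and its action on the bar construction of $A$; we prove them directly. Removing signs by means of auxiliary coefficients is the "even rules" device of [DM]. Our contribution is formula (0.2) and the arguments based on it. We assume only that $\mathcal E$ is a differential graded algebra and that the complexes in (0.1) are complexes.

## Section 1. Cochains and points.

Put $|a|=\deg a-1$. The words *even* and *odd* refer to this shifted degree, so the unit is odd, and $\pm$ always denotes the Koszul sign. A differential graded algebra is described by the odd operation

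$$m(a)=\partial a,\qquad m(a,a')=(-1)^{\deg a}aa',$$

which is zero on any other number of arguments. Note that

$$m(1,v)=v=-m(v,1)\quad\text{for even } v. \tag{1.1}$$

Let $\overline A=A/k\cdot1$ and $\mathcal E=\bigoplus_{d\ge0}\operatorname{Hom}(\overline A^{\otimes d},A)$. For a cochain, $|D|$ is its degree with respect to the shifted gradings. The braces ([Ge], [G]) are

$$D\{E_1,\dots,E_r\}(a_1,\dots,a_n)=\sum\pm D(a_1,\dots,E_1(\dots),\dots,E_r(\dots),\dots,a_n).$$

The Hochschild differential and the cup product of $\mathcal E$ are described by the operation

$$M(D)=m\{D\}-(-1)^{|D|}D\{m\},\qquad M(D,E)=m\{D,E\}. \tag{1.2}$$

When $\mathcal A=\mathcal E$, read $M$ for $m$ and $D\{a_1,\dots,a_n\}$ for $D(a_1,\dots,a_n)$. In both cases $D(a_1,\dots,a_n)=0$ if some $a_i=1$.

**Coefficients.** Let $\Lambda=k\oplus I$ be an associative superalgebra, where $I$ is a nilpotent ideal. We extend multilinear maps to $\Lambda\otimes\mathcal A$ by moving the coefficients to the left, with Koszul signs, and multiplying them in the order written. Two collections of elements are *independent* if their coefficients lie in two subalgebras of $\Lambda$ which supercommute with each other. We freely adjoin to $\Lambda$ supercentral parameters $t$ (even) and $\tau$ (odd) with $t^2=\tau^2=0$. This does not affect independence.

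A *point* of $\mathcal A$ is any even element $x\in I\otimes\mathcal A$; no equation is imposed on it. A *vector* is any homogeneous element of $\Lambda\otimes\mathcal A$. If $f$ is a cochain or $f=m$, define the finite sums

$$f[x]=\sum f(x,\dots,x),\qquad f[x;v_1,\dots,v_r]=\sum f(x,\dots,x,v_1,x,\dots,x,v_r,x,\dots,x),$$

with any number of $x$'s, possibly none, in each gap. For a point $v$ one has $f[x+v]=\sum_{r\ge 0} f[x;v,\dots,v]$.

A cochain is determined by its values at the points of $A$. Indeed, take $x=\sum r_ia_i$, where the $r_i$ are free variables of parity $|a_i|$ and long words are set to zero. The coefficient of $r_1\cdots r_n$ in $f[x]$ is $\pm f(a_1,\dots,a_n)$.

If $x$ is a point of $A$ independent of $D_1,\dots,D_r$, the definition of the braces reads

$$f\{D_1,\dots,D_r\}[x]=f\big[x;D_1[x],\dots,D_r[x]\big]. \tag{1.3}$$

For independent points $x$ of $\mathcal A$ and $D$ of $\mathcal E$, put

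$$x*D=x+D[x].$$

**Lemma 1.1.** *Let $x,D,E$ be pairwise independent points of $\mathcal A,\mathcal E,\mathcal E$, and let $f,g$ be cochains independent of $x$. Then*

$$f[D][x]=f[x*D],\qquad (x*D)*E=x*(D*E),\qquad M(f,g)[x]=m(f[x],g[x]).$$

**Proof.** The second formula follows from the first with $f=E$. For $\mathcal A=A$, the first is the sum over $r$ of (1.3) with all $D_i=D$, and the third is a case of (1.3).

For $\mathcal A=\mathcal E$, evaluate at an independent point $a$ of $A$ and use the case already proved. The two sides of the first formula become $f[(a*x)*D]$ and $f[a*(x*D)]$, which agree. Both sides of the third become $m(f[a*x],g[a*x])$. ∎

Define the *flow* on points, and on vectors attached to a point $x$, by

$$\tilde x=x+\tau\, m[x],\qquad \tilde v=v+\tau\, m[x;v].$$

For even $v$ we have $\widetilde{x+tv}=\tilde x+t\tilde v$. Moreover $m[x;v]=\partial v-[x,v]$ is a derivation of the algebra $\Lambda\otimes\mathcal A$, so

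$$\tilde 1=1,\qquad \widetilde{m(v,w)}=m(\tilde v,\tilde w). \tag{1.4}$$

**Proposition 1.2.** $\ \tilde x*\tilde D=\widetilde{x*D}$.

**Proof.** Let $\mathcal A=A$, and put $v=D[x]$ and $y=x+v$. By (1.2) and (1.3),

$$M[D][x]=m[x;v]-D\big[x;m[x]\big]+m(v,v).$$

Therefore

$$\begin{aligned}\tilde x*\tilde D&=y+\tau\big(m[x]+D[x;m[x]]+M[D][x]\big)\\&=y+\tau\big(m[x]+m[x;v]+m(v,v)\big)=y+\tau\,m[y].\end{aligned}$$

Now let $\mathcal A=\mathcal E$. The two sides differ by $\tau W$ for some cochain $W$. For an independent point $a$ of $A$, Lemma 1.1 and the first case give

$$\tilde a*(\tilde x*\tilde D)=(\tilde a*\tilde x)*\tilde D=\widetilde{(a*x)*D}=\tilde a*\widetilde{x*D}.$$

Thus $W[a]=0$ for all $a$, and $W=0$. ∎

## Section 2. The pairing of Hochschild complexes.

Let $C_n(\mathcal A)=\mathcal A\otimes\overline{\mathcal A}^{\otimes n}$. For $\alpha=(a_0,\dots,a_n)$ put $|\alpha|=\sum|a_i|$ and $\deg\alpha=|\alpha|+1$. We include the internal differential in $b$:

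$$b\alpha=\sum\pm(\dots,m(a_i),\dots)+\sum\pm(\dots,m(a_i,a_{i+1}),\dots)\pm(m(a_n,a_0),a_1,\dots,a_{n-1}). \tag{2.1}$$

The odd symbol $m$ enters from the left. Denote by $b_2$ the part of (2.1) in which $m$ has two arguments; it is absent for $n=0$.

A chain with entries in $\Lambda\otimes\mathcal A$ is read in $\Lambda_\natural\otimes C_*(\mathcal A)$, where $\Lambda_\natural$ is the quotient of $\Lambda$ by the span of supercommutators. Formulas which rotate the entries then remain valid with coefficients. For a point $x$ and vectors $v_i$ put

$$\langle v_0,\dots,v_r\rangle_x=\sum(v_0,x,\dots,x,v_1,x,\dots,x,v_r,x,\dots,x).$$

If $R,S\subset\Lambda$ supercommute, multiplication induces a map $R_\natural\otimes S_\natural\to\Lambda_\natural$. Hence multilinear operations can be applied to independent chains.

**Lemma 2.1.** *A multilinear operation on chains is zero if it vanishes on all pairwise independent arguments of the form $\langle p\rangle_x$ with $p$ even.*

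**Proof.** Given $(a_0,\dots,a_n)$, let $R$ be free on variables $r_i$ of parity $|a_i|$, modulo words of length greater than $n+1$. Take $p=r_0a_0$ and $x=\sum_{i>0}r_ia_i$. The part of $R_\natural$ linear in every $r_i$ has as a basis the words beginning with $r_0$. The coefficient of $r_0r_1\cdots r_n$ in $\langle p\rangle_x$ is $\pm(a_0,\dots,a_n)$. Choose one such algebra for each argument, and let $\Lambda$ be their tensor product. Since $(R\otimes S)_\natural=R_\natural\otimes S_\natural$, every value of the operation occurs as a coefficient. ∎

**Lemma 2.2.** *With the brackets applied to $b_2$ term by term,*

$$(1+\tau b)\langle v_0,\dots,v_r\rangle_x=\langle\tilde v_0,\dots,\tilde v_r\rangle_{\tilde x}+\tau\langle b_2(v_0,\dots,v_r)\rangle_x .$$

*In particular $(1+\tau b)\langle v\rangle_x=\langle\tilde v\rangle_{\tilde x}$.*

**Proof.** In each term of (2.1), the arguments of $m$ include none, one or two of the $v_i$. Terms of the first kind replace an $x$ by $m[x]$. Terms of the second kind replace $v_i$ by $m[x;v_i]$. Terms of the third kind give $b_2$. The signs agree because $\tau$ and $m$ are both odd. ∎

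For $\alpha=(a_0,\dots,a_n)$ and $\beta=(D_0,\dots,D_l)$ define the odd operation

$$\begin{aligned}\mu(\alpha,\beta)={}&\sum\pm\big(m(a_0,D_0(\dots)),\dots,D_1(\dots),\dots,D_l(\dots),\dots\big)\\ +&\sum\pm\big(m(D_l(\dots,a_0,\dots),D_0(\dots)),\dots,D_1(\dots),\dots,D_{l-1}(\dots),\dots\big).\end{aligned} \tag{2.2}$$

The dots are filled in all ways in which each $a_i$ occurs once and their cyclic order is kept. The sign is that of the rearrangement of $a_0,\dots,a_n,D_0,\dots,D_l$. The second sum is absent for $l=0$. Both sums vanish if some $a_i$ or $D_i$ with $i>0$ is $1$, so $\mu$ is well defined.

Multiplied by $(-1)^{\deg\alpha}$, the two sums are the operations $\bullet_1$ and $\bullet_2$ of [NT]. (Some exponents there contain misprints. Like [T], we fix all signs by the Koszul rule.)

For an odd bilinear operation $F$ and an odd differential $d$, write

$$[d,F](\alpha,\beta)=dF(\alpha,\beta)+F(d\alpha,\beta)+(-1)^{|\alpha|}F(\alpha,d\beta),$$

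and similarly for three arguments. Then $[d,F]=0$ says exactly that $(-1)^{\deg\alpha}F(\alpha,\beta)$ is a morphism of complexes. On even chains,

$$\tau[b,F](\alpha,\beta)=(1+\tau b)F(\alpha,\beta)-F\big((1+\tau b)\alpha,(1+\tau b)\beta\big). \tag{2.3}$$

**Theorem 2.3.** *One has $[b,\mu]=0$. Thus $\alpha\bullet\beta=(-1)^{\deg\alpha}\mu(\alpha,\beta)$ is a morphism of complexes $C_*(\mathcal A)\otimes C_*(\mathcal E)\to C_*(\mathcal A)$.*

**Proof.** Take independent $\alpha=\langle p\rangle_x$ and $\beta=\langle Q\rangle_D$, and put

$$y=x*D,\qquad y_1=p+D[x;p],\qquad y_2=Q[x].$$

For $p$ and $Q$ of any parity,

$$\mu(\langle p\rangle_x,\langle Q\rangle_D)=\langle m(y_1,y_2)\rangle_y. \tag{2.4}$$

Indeed, (2.2) only rotates and interleaves the two words, so it holds with independent coefficients. No signs arise, because $x$ and $D$ are even and $p$ stays to the left of $Q$. Every entry after the first is either $x$ or some $D(x,\dots,x)$, and these choices add up to $y$. The first entry adds up to $m(p,y_2)$ in the first sum and to $m(D[x;p],y_2)$ in the second.

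Now let $p$ and $Q$ be even. Then

$$(x+tp)*D=y+ty_1,\qquad x*(D+tQ)=y+ty_2.$$

Apply Proposition 1.2 to these two products and compare coefficients of $t$. We find that

$$\text{replacing } x,p,D,Q \text{ by } \tilde x,\tilde p,\tilde D,\tilde Q \text{ replaces } y,y_1,y_2 \text{ by } \tilde y,\tilde y_1,\tilde y_2. \tag{2.5}$$

By Lemma 2.2 and (1.4),

$$\mu\big((1+\tau b)\alpha,(1+\tau b)\beta\big)=\langle m(\tilde y_1,\tilde y_2)\rangle_{\tilde y}=(1+\tau b)\mu(\alpha,\beta).$$

The theorem follows from (2.3) and Lemma 2.1. ∎

## Section 3. The pairing of periodic cyclic complexes.

The complex $CC^{per}_*(\mathcal A)$ is $\prod_n C_n(\mathcal A)$, graded modulo 2, with differential $b+B$, where

$$B(a_0,\dots,a_n)=\sum_j\pm(1,a_j,\dots,a_n,a_0,\dots,a_{j-1}).$$

For any vector $v$ and any even vector $p$, the definitions give

$$B\langle v\rangle_x=\langle1,v\rangle_x,\qquad \langle v\rangle_{x+tp}=\langle v\rangle_x+t\langle v,p\rangle_x. \tag{3.1}$$

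So $B\langle p\rangle_x$ is the derivative of $\langle1\rangle_x$ along $p$.

Define the odd operation

$$\nu(\alpha,\beta)=\sum\pm\big(1,\dots,D_j(\dots),\dots,D_0(\dots),\dots,D_{j-1}(\dots),\dots\big). \tag{3.2}$$

To form a term, rotate each of the words $\alpha$ and $\beta$ cyclically. Then apply the cochains, in their new order, to disjoint and possibly empty intervals of the first word. Keep the term if the entry containing $a_0$, either alone or inside a cochain, lies strictly to the left of $D_0(\dots)$. The sign rule is that of (2.2).

Multiplied by $(-1)^{\deg\alpha}$, this is the operation $\bullet_3$ of [NT]. It vanishes if any entry of $\alpha$ or $\beta$, including the initial one, is $1$.

**Theorem 3.1.** *For an even central variable $u$ one has $[b+uB,\ \mu+u\nu]=0$. The formula $\alpha\bullet\beta=(-1)^{\deg\alpha}(\mu+\nu)(\alpha,\beta)$ defines a morphism of complexes*

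$$CC^{per}_*(\mathcal A)\otimes CC^{per}_*(\mathcal E)\to CC^{per}_*(\mathcal A).$$

**Proof.** The constant term in $u$ is Theorem 2.3. Each term of $[B,\nu]$ is zero, because $B$ and $\nu$ both produce chains beginning with $1$ and both annihilate such chains. It remains to prove $[b,\nu]+[B,\mu]=0$.

Keep the notation of Section 2. The argument for (2.4) gives, for $p$ and $Q$ of any parity,

$$\nu(\langle p\rangle_x,\langle Q\rangle_D)=\langle1,y_1,y_2\rangle_y. \tag{3.3}$$

This time the entry containing $p$ adds up to $y_1$, the entry containing $Q$ adds up to $y_2$, and every other entry after the unit adds up to $y$.

Let $p$ and $Q$ be even. By (2.3), (2.5), Lemma 2.2 and (1.1),

$$[b,\nu](\alpha,\beta)=\langle b_2(1,y_1,y_2)\rangle_y=\langle y_1,y_2\rangle_y-\langle1,m(y_1,y_2)\rangle_y-\langle y_2,y_1\rangle_y. \tag{3.4}$$

Setting $p=1$ in (2.4) makes $y_1=1$, and setting $Q=1$ makes $y_2=1$. Hence

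$$\mu(\langle1\rangle_x,\beta)=\langle y_2\rangle_y,\qquad \mu(\alpha,\langle1\rangle_D)=-\langle y_1\rangle_y.$$

Differentiate the first equality in $x$ along $p$, and the second in $D$ along $Q$. Also apply $B$ to (2.4). By (3.1), the results are

$$\begin{aligned}\mu(B\alpha,\beta)&=\langle Q[x;p]\rangle_y+\langle y_2,y_1\rangle_y,\\ \mu(\alpha,B\beta)&=-\langle Q[x;p]\rangle_y-\langle y_1,y_2\rangle_y,\\ B\mu(\alpha,\beta)&=\langle1,m(y_1,y_2)\rangle_y.\end{aligned}$$

These three lines and (3.4) add up to zero. Lemma 2.1 gives the identity.

Finally we pass to infinite chains. A term of (2.2) or (3.2) lying in $C_N$ has $l\le N+1$ and $n\le N+d$, where $d$ is the sum of the arities of $D_0,\dots,D_l$. So each component of $\alpha\bullet\beta$ is a finite sum, and the identity holds component by component. ∎

**Remark 3.2.** If $\beta$ is a single cochain $D$, then $B\beta=(1,D)$ and Theorem 3.1 is the Cartan homotopy formula of [R], [G]. If $A$ is commutative and the $D_i$ are elements of $A$, it says that the cyclic shuffle product of [HJ], [GJ1] is a morphism of complexes. Neither fact was used above.

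## Section 4. Associativity.

Put $\pi=\mu+u\nu$. The expression

$$\mathrm{As}(\alpha,\beta,\gamma)=\pi(\pi(\alpha,\beta),\gamma)+(-1)^{|\alpha|}\pi(\alpha,\pi(\beta,\gamma))$$

is $(-1)^{\deg\beta}$ times the associator of $\bullet$. The Hochschild case is $u=0$ and the periodic case is $u=1$.

**Theorem 4.1.** *There are odd operations $H_0,H_1:C_*(\mathcal A)\otimes C_*(\mathcal E)^{\otimes2}\to C_*(\mathcal A)$ such that*

$$\mathrm{As}+[b+uB,\ H_0+uH_1]=0.$$

*Both pairings (0.1) are therefore associative up to homotopy.*

**Proof.** Take pairwise independent $\alpha=\langle p\rangle_x$, $\beta=\langle Q\rangle_D$, $\gamma=\langle T\rangle_E$ with $p,Q,T$ even. Put

$$G=D*E,\qquad G_2=Q+E[D;Q],\qquad G_3=T[D].$$

By Lemma 1.1, the point $z=y*E$ equals $x*G$. Its derivatives along $p$, $Q$, $T$, and its mixed derivative along $p$ and $T$, can thus be computed in two ways:

$$\begin{aligned}z_1&=y_1+E[y;y_1]=p+G[x;p],& z_3&=T[y]=G_3[x],\\ z_2&=y_2+E[y;y_2]=G_2[x],& z_{13}&=T[y;y_1]=G_3[x;p].\end{aligned}$$

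Put also

$$h=E[y;y_1,y_2],\qquad h'=T[y;y_1,y_2],\qquad w=m(y_1,y_2)+E[y;m(y_1,y_2)],$$

and $c=m(z_1,z_2)-w$. Brackets without a subscript are taken at $z$. Define

$$H_0=\langle m(h,z_3)\rangle,\qquad H_1=\langle1,z_1,z_2,z_3\rangle+\langle1,h,z_3\rangle. \tag{4.1}$$

To read these as trilinear operations, reverse the passage from (2.2) to (2.4). Expand into monomials, and rename $p$ and the $x$'s following it cyclically as $a_0,a_1,\dots$. Do the same for $Q,D$ and for $T,E$, and insert the Koszul sign. The resulting operations vanish if any entry of the three chains is $1$, except for $H_0$ when that entry is the initial one of $\gamma$. They extend to infinite chains as in Section 3: the length of the output bounds successively the lengths of $\gamma$, $\beta$ and $\alpha$.

Apply the flow to $x,p,D,Q,E,T$. By (2.5), $z$ and $z_i$ become $\tilde z$ and $\tilde z_i$. The vector $h$ becomes

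$$\tilde E[\tilde y;\tilde y_1,\tilde y_2]=\tilde h+\tau c. \tag{4.2}$$

To see this, adjoin even variables $t_1,t_2$ which commute with $\Lambda$ but not with each other, with words of length three set to zero. Apply Proposition 1.2 to the points $y+t_1y_1+t_2y_2$ and $E$. The coefficient of $t_1t_2$ is $\tilde E[\tilde y;\tilde y_1,\tilde y_2]+\tau w$ on the left and $\tilde h+\tau m(z_1,z_2)$ on the right.

*The coefficient of $u^0$.* From (2.4) and Lemma 1.1,

$$\mu(\mu(\alpha,\beta),\gamma)=\langle m(w,z_3)\rangle,\qquad \mu(\alpha,\mu(\beta,\gamma))=\langle m(z_1,m(z_2,z_3))\rangle.$$

From (2.3), Lemma 2.2 and (4.2), $[b,H_0]=\langle m(c,z_3)\rangle$. The sum of the three is zero because $\mathcal A$ is associative. This settles the Hochschild case.

*The coefficient of $u^2$* vanishes term by term, for the same reason as $[B,\nu]$.

*The coefficient of $u$* is the sum of the following lines:

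$$\begin{aligned}
\nu(\mu(\alpha,\beta),\gamma)&=\langle1,w,z_3\rangle,\\
\nu(\alpha,\mu(\beta,\gamma))&=\langle1,z_1,m(z_2,z_3)\rangle,\\
\mu(\nu(\alpha,\beta),\gamma)&=\langle h'\rangle+\langle z_{13},z_2\rangle+\langle z_3,h\rangle+\langle z_3,z_1,z_2\rangle,\\
\mu(\alpha,\nu(\beta,\gamma))&=-\langle z_1,z_2,z_3\rangle-\langle z_{13},z_2\rangle,\\
[B,H_0]&=\langle1,m(h,z_3)\rangle-\langle h'\rangle-\langle h,z_3\rangle,\\
[b,H_1]&=\langle z_1,z_2,z_3\rangle-\langle1,m(z_1,z_2),z_3\rangle-\langle1,z_1,m(z_2,z_3)\rangle-\langle z_3,z_1,z_2\rangle\\
&\quad+\langle h,z_3\rangle-\langle1,m(h,z_3)\rangle-\langle z_3,h\rangle+\langle1,c,z_3\rangle.
\end{aligned}$$

The first two lines are cases of (3.3).

The third is (2.2) applied to $\langle1,y_1,y_2\rangle_y$ and $\gamma$. Only the first sum survives. Its four terms correspond to $T$ containing both $y_i$, to $T$ containing only $y_1$, to both lying in one later entry, and to their lying in different later entries.

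The fourth is (2.2) applied to $\alpha$ and $\langle1,G_2,G_3\rangle_G$. Its first term arises when $p$ stands alone or inside $G$, and its second when $p$ is inside $G_3$.

For the fifth, $H_0$ annihilates $B\alpha$ and $B\beta$, and $H_0(\alpha,\beta,B\gamma)$ is the derivative along $T$ of $H_0(\alpha,\beta,\langle1\rangle_E)=-\langle h\rangle$. The sixth follows from (2.3), Lemma 2.2 and (4.2).

Since $c=m(z_1,z_2)-w$, the six lines add up to zero. Lemma 2.1 completes the proof. ∎

In particular, the homology of $C_*(\mathcal E)$, formed with direct sums or with direct products, is an associative ring. These are the rings $\mathcal H^*(A)$ and $\mathcal H^*_\infty(A)$ of [NT].
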